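\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{standing assumption}{Standing Assumption}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\of}{\overline{f}}

\begin{document}
\title[$K$-theory for one-dimensional solenoids]
{A direct computation of the $K$-theory of\\
$C^*$-algebras from one-dimensional solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yi's theorem on the $K$-groups of the unstable
algebra and the Ruelle algebras of an orientable one-dimensional
generalized solenoid. The groups are obtained from six-term exact
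sequences and counting, without Spanier-Whitehead duality or Connes'
Thom isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
Ruelle and Putnam attached $C^*$-algebras to the hyperbolic dynamical
systems known as Smale spaces (\cite{pu,pusp,ru}). Stable and unstable
equivalence give groupoid algebras $S$ and $U$. The dynamics acts on
both, and the crossed products are the {\it Ruelle algebras} $R_s$ and
$R_u$. For a shift of finite type these are stabilized Cuntz-Krieger
algebras, whose $K$-groups can be read from a matrix.

Our subject is the next case, the orientable one-dimensional solenoids
of Williams (\cite{w1,w2}). Let such a solenoid be presented as in the
Standing Assumption of section 2, which is that of \cite{yi}, and let
$M$ be its adjacency matrix. Yi (\cite{yi}) proved that $U$ is strongly
Morita equivalent to the crossed product of a Cantor minimal system,
that $K_0(U)$ is order isomorphic to the dimension group $\Delta_M$ and
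$K_1(U)\cong\Z$, that
$$
K_0(R)\cong\Z\oplus\{\Delta_M/\mathrm{Im}(Id-\delta_M)\}
\quad\text{and}\quad
K_1(R)\cong\Z\oplus\mathrm{Ker}(Id-\delta_M)
$$
for both $R=R_u$ and $R=R_s$, and that $R_u\cong R_s$. We reprove all
of these statements (propositions \ref{pU}, \ref{pR} and \ref{piso}).

The difficult side is the stable one. Yi reaches $R_s$ from $R_u$
through Spanier-Whitehead duality, a substantial theorem whose proof is
in \cite{kpw}. Together with the finite rank theorem of Proietti and
Yamashita (\cite{py}), duality now gives $R_s\cong R_u$ for every mixing
Smale space. Direct approaches to $S$ are due to Thomsen (\cite{th}),
Gon\c{c}alves and Ramirez-Solano (\cite{gr}), and Deeley and Yashinski
(\cite{dy}, continued in \cite{degy}). They work in greater generality,
and write $S$, up to Morita equivalence, as a limit of type I algebras
built from a tiled line. Two vertices of the line are identified there
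only when the tiles on both sides agree. Thus $K_0$ of a building block
is the kernel of a boundary map on a group generated by two-letter
words, and the connecting map has to be found on that kernel.

We keep the inductive limit and change the building block: we identify
small neighborhoods of {\it all} the vertices. The flattening axiom
allows this. Each tile then closes up to a circle and carries a
projection of the kind used by Rieffel (\cite{ri}). These projections
make the boundary map vanish and form a basis of $K_0$, and counting
preimages of a point shows that the connecting map is the transpose of
$M$. The group $K_1$ comes from the functions on the line, where the
dynamics is a dilation. This choice of building block is, as far as we
know, new; traces are also used to find connecting maps in \cite{dy}.
For $U$ we write out the familiar tower argument (\cite{dhs,gw,hps}),
keeping track of the automorphism. Beyond basic $K$-theory and groupoid
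theory, we quote only the Pimsner-Voiculescu sequence, the general
structure theory of Putnam and Spielberg and, for the final isomorphism,
the Kirchberg-Phillips theorem. All three are also used in \cite{yi}.

Section 2 describes the solenoids and their flows. In section 3 we
compute the $K$-groups of $S$ and $U$ with the action of the dynamics.
In section 4 we pass to the Ruelle algebras.

\section{One-dimensional solenoids and their flows}
This section fixes coordinates. Its content is standard
(\cite{th,w2,yi}), and we include the short proofs.

\subsection*{Presentations}
Let $X$ be a wedge of $n\ge1$ directed circles $e_1,\dots,e_n$ at a
vertex $v$, and let $f\colon X\to X$ be continuous with $f(v)=v$. Put
$$
\oX=\{(x_0,x_1,\dots)\mid x_k\in X,\ f(x_{k+1})=x_k\},\qquad
\of(x)=(f(x_0),x_0,x_1,\dots).
$$

\begin{standing assumption}
As in \cite[\S2]{yi}, $(X,f)$ satisfies Williams's axioms, preserves
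orientation, and flattens in one step. We use this in the following form.
\begin{enumerate}
\item[(a)] $f$ maps each $e_i$ strictly monotonically along a directed
edge path, called the {\it word} of $e_i$.
\item[(b)] ({\it Flattening}) A neighborhood of $v$ is mapped onto an
interval. Thus all the words have the same first letter and the same
last letter.
\item[(c)] ({\it Nonwandering}) No point of $X$ is wandering.
\item[(d)] ({\it Expansion}) The largest diameter of a component of
$X\setminus f^{-k}(v)$ tends to $0$ as $k\to\infty$.
\end{enumerate}
\end{standing assumption}

\begin{notation}
The entry $M(i,j)$ of the {\it adjacency matrix} is the number of
occurrences of $e_j$ in the word of $e_i$. For a nonnegative integer
$n\times n$ matrix $N$, the {\it dimension group} $\Delta_N$ is the limit
of $\Z^n\xrightarrow{N}\Z^n\xrightarrow{N}\cdots$, where $N$ acts on
columns. We write its elements as $[z,k]=[Nz,k+1]$. The positive ones
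are those with a representative $z\ge0$, and $\delta_N$ is the
automorphism $[z,k]\mapsto[Nz,k]$.
\end{notation}

\begin{lemma}[{\cite{w2}}]\label{llin}
We have $f^k(e_i)=X$ for all $i$ and all large $k$. There are
$\lambda>1$ and a path metric $d_0$ on $X$ in which $f$ multiplies
lengths by $\lambda$.
\end{lemma}
\begin{proof}
Let $a$ be the common first letter. The sets $f^k(a)$ increase to a
forward invariant union of edges $X'$. Every edge has an open
subinterval that is mapped into $a$, and this interval would wander if
the edge were not in $X'$. So $X'=X$, and the first claim follows from
$a\subset f(e_i)$.

Hence $M$ is primitive, and $M\ne(1)$ by (d). So $M\ell=\lambda\ell$
for some $\lambda>1$ and some positive vector $\ell$. Give $e_i$ length
$\ell_i$, and let $f'$ be the map with the same words as $f$ that
stretches uniformly by $\lambda$. On each edge, match the points of
$f^{-k}(v)$ with those of $f'^{-k}(v)$ in order. These matchings are
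compatible as $k$ grows, they intertwine $f$ and $f'$, and both unions
are dense. So they extend to a conjugacy.
\end{proof}

\subsection*{The flow}
By a {\it path} we mean a map $\gamma\colon\R\to X$ that runs along
directed edges at unit speed. If $\gamma$ is a path, so is
$t\mapsto f(\gamma(t/\lambda))$. With $\ell_i$ the length of $e_i$, put
$$
\epsilon=(2\lambda)^{-1}\min\nolimits_i\ell_i .
$$
Paths can separate only at $v$. By (b), $f$ folds together the initial
segments of length $\epsilon$ of all the edges, and likewise the
terminal ones. So for any two paths,
\begin{equation}\label{flat}
\gamma(0)=\gamma'(0)\quad\Longrightarrow\quad
f(\gamma(h))=f(\gamma'(h))\ \text{ for }|h|\le\epsilon .
\end{equation}
For $x\in\oX$, $t\in\R$ and all large $k$, we may therefore define
$$
\phi_t(x)_k=f\bigl(\gamma(\lambda^{-k-1}t)\bigr),
\quad\text{where $\gamma$ is any path with }\gamma(0)=x_{k+1}.
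$$
These points are compatible under $f$, so they determine
$\phi_t(x)\in\oX$. This gives a continuous flow $\phi$ which moves the
$k$th coordinate along a path at speed $\lambda^{-k}$, and
$\of\circ\phi_t=\phi_{\lambda t}\circ\of$. Let
$\Omega=\{x\in\oX\mid x_0=v\}$.

\begin{lemma}\label{lflow}
The flow has no periodic orbit, and each coordinate of each orbit covers
$X$. The set $\Omega$ is a Cantor set with locally constant return time,
and its first return map $r$ is a minimal homeomorphism.
\end{lemma}
\begin{proof}
If $\phi_t(x)=x$ with $t>0$, then $x_k$ travels around a directed loop
of length $\lambda^{-k}t$, which is impossible for large $k$. The
$(k+m)$th coordinate of an orbit covers some edge, so the $k$th covers
$X$ by lemma \ref{llin}. Since $\Omega$ is the inverse limit of the
finite sets $f^{-k}(v)$, every $r$-orbit is dense in $\Omega$, and it is
infinite. Finally, the edges along which the $0$th coordinate of
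$x\in\Omega$ arrives and leaves depend only on $x_1$. So the forward and
backward return times are locally constant.
\end{proof}

\section{Smale spaces and the $C^*$-algebras of a solenoid}

\subsection*{Smale spaces $(${\cite{pu,ru}}$)$}
Give $\oX$ the metric $\sum_k\lambda^{-k}d_0(x_k,y_k)$. If $x$ and $y$
are close, then $x_1=\gamma'(h')$ and $y_1=\gamma(h)$ for small $h,h'$
and paths with $\gamma(0)=\gamma'(0)$. By \eqref{flat} there is a unique
small $t$, namely $\lambda(h'-h)$, with $\phi_t(y)_0=x_0$. Put
$[x,y]=\phi_t(y)$. This is Putnam's bracket from \cite[\S3]{yi}.

The local stable set of $x$ consists of the nearby points with $0$th
coordinate $x_0$, and the local unstable set is a short orbit segment.
On these sets $\of$ and $\of^{-1}$, respectively, multiply distances by
$\lambda^{-1}$. So $(\oX,\of)$ is a Smale space. It is mixing, because
$f^k$ maps any given interval onto $X$ for large $k$. The stable and
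unstable groupoids are
$$
G_s=\bigcup_{k\ge0}\{(x,y)\mid f^k(x_0)=f^k(y_0)\},\qquad
G_u=\{(x,\phi_t(x))\mid x\in\oX,\ t\in\R\},
$$
with the inductive limit topology and the topology of $\oX\times\R$,
respectively. The algebras $S$, $U$, $R_s$ and $R_u$ are the
$C^*$-algebras of $G_s$, $G_u$, $G_s\rtimes\Z$ and $G_u\rtimes\Z$.

\subsection*{Transversals}
Let $p$ be a fixed point of a Smale space, and let $W^s$ and $W^u$ be
its stable and unstable classes with their inductive limit topologies.
Give $G_s(p)=G_s\cap(W^u\times W^u)$ the weakest topology for which the
inclusion in $G_s$ and both projections to $W^u$ are continuous. Define
$G_u(p)$ on $W^s$ in the same way. The dynamics induces automorphisms of
$C^*(G_s(p))$ and $C^*(G_u(p))$, both denoted by $\alpha$.

\begin{theorem}[{\cite{pusp}; see also \cite[\S3]{kpw}}]\label{tps}
For a mixing Smale space with a fixed point $p$, the following hold.
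\begin{enumerate}
\item[(1)] $G_s(p)$ and $G_u(p)$ are second countable amenable \'etale
groupoids. The algebras $S$ and $R_s$ are strongly Morita equivalent to
$C^*(G_s(p))$ and $C^*(G_s(p))\times_\alpha\Z$, and likewise for $U$
and $R_u$.
\item[(2)] $R_s$ and $R_u$ are separable, nuclear, simple, stable and
purely infinite, and they satisfy the Universal Coefficient Theorem.
\end{enumerate}
\end{theorem}

We take $p=(v,v,\dots)$. By amenability we may work with full groupoid
$C^*$-algebras. For these, an increasing union of open subgroupoids gives
an inductive limit, and an open invariant set of units gives a short
exact sequence (\cite{re}).

\subsection*{Stable equivalence algebras}
Identify $W^u$ with $\R$ by $t\mapsto\phi_t(p)$, so that $\of$ becomes
multiplication by $\lambda$. The path $w(t)=\phi_t(p)_0$ satisfies
$w(\lambda t)=f(w(t))$, and
$$
G_s(p)=\bigcup_{k\ge0}\lambda^{-k}E,\qquad
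E=\{(s,t)\in\R^2\mid w(s)=w(t)\}.
$$
A sequence converges in $G_s(p)$ when it converges in $\R^2$ and stays,
with its limit, in one $\lambda^{-k}E$. By \eqref{flat} and the local
injectivity of $w$, the short segments $\{(s+h,t+h)\mid|h|<\eta\}$
therefore form a neighborhood base at $(s,t)$. The automorphism is
$\alpha(F)(s,t)=F(s/\lambda,t/\lambda)$.

The set $V=w^{-1}(v)$ cuts $\R$ into {\it tiles}. A tile has {\it type}
$i$ if $w$ maps it onto $e_i$, and every type occurs. Our building block
is $A=C^*(H)$, where
$$
H=E\cup\{(s+h,t+h)\mid s,t\in V,\ |h|<\epsilon\}.
$$
Let $O=V+(-\epsilon,\epsilon)$. Since $2\epsilon<\ell_i$ for all $i$,
$H$ is an equivalence relation. Its classes in $O$ are the sets $V+h$,
and its classes outside $O$ are fibers of $w$. It is open in $G_s(p)$,
and \eqref{flat} gives
$$
E\subset H\subset\lambda^{-1}E .
$$
Hence the open subgroupoids $\lambda^{-k}H$ increase to $G_s(p)$. So
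$\alpha$ restricts to an endomorphism $\beta$ of $A$, and the maps
$\alpha^{-k}\colon A\to C^*(G_s(p))$ identify
\begin{equation}\label{lim}
C^*(G_s(p))=\varinjlim\bigl(A\xrightarrow{\ \beta\ }A
\xrightarrow{\ \beta\ }\cdots\bigr),
\end{equation}
with $\alpha$ acting as $\beta$ on each term.

\begin{proposition}\label{pS}
There is an order isomorphism $K_0(C^*(G_s(p)))\cong\Delta_{M^T}$ under
which $\alpha_*=\delta_{M^T}$. Also $K_1(C^*(G_s(p)))\cong\Z$, and
$\alpha_*$ is the identity on this group.
\end{proposition}
\begin{proof}
Let $\mathcal K$ denote the compact operators. The invariant open set
$O$ gives an exact sequence
$$
0\to C_0(-\epsilon,\epsilon)\otimes\mathcal K\to A\to
\bigoplus_{i=1}^n C[\epsilon,\ell_i-\epsilon]\otimes\mathcal K\to0,
$$
and hence an exact sequence
\begin{equation}\label{six}
0\to K_0(A)\xrightarrow{\ \rho\ }\Z^n\to
K_1(C_0(-\epsilon,\epsilon))\xrightarrow{\ \iota\ }K_1(A)\to0 .
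\end{equation}
Here $\iota$ comes from $C_0(-\epsilon,\epsilon)\subset C_0(\R)\subset A$,
and $\rho_j$ is the rank at the midpoint $m_j$ of $e_j$. Thus
$\rho_j[P]=\sum_{w(s)=m_j}P(s,s)$ for a projection $P\in C_c(H)$.

Fix a tile $[c,c+\ell_i]$ of type $i$. Choose a real function
$g\in C_c(c-\epsilon,c+\ell_i+\epsilon)$ that equals $1$ on
$[c+\epsilon,c+\ell_i-\epsilon]$ and satisfies
$$
g(c+h)^2+g(c+\ell_i+h)^2=1\quad\text{for }|h|<\epsilon .
$$
The sum of $g^2$ over any $H$-class is $0$ or $1$. Therefore
$$
P_i(s,t)=g(s)g(t),\qquad (s,t)\in H,
$$
is a projection in $C_c(H)$, and $\rho[P_i]$ is the $i$th basis vector.
So $\rho$ is onto, and \eqref{six} shows that $\rho$ and $\iota$ are
isomorphisms. Since ranks are nonnegative, $\rho$ is an order
isomorphism.

Next,
$$
\rho_j[\beta(P_i)]=\sum_{w(s)=m_j}g(s/\lambda)^2
=\sum_{f(w(t))=m_j}g(t)^2 .
$$
No $t$ in the last sum lies in $O$, because $\lambda\epsilon\le\ell_j/2$.
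Outside $O$, $g$ is the indicator function of the chosen tile. So the
sum counts the preimages of $m_j$ in $e_i$, and it equals $M(i,j)$.
Thus $\beta_*=M^T$ on $K_0(A)$.

As $\iota$ is an isomorphism, so is $K_1(C_0(\R))\to K_1(A)$. On
$C_0(\R)$ the map $\beta$ is dilation by $\lambda>0$, which is homotopic
to the identity. Thus $\beta_*$ is the identity on $K_1(A)\cong\Z$. Now
apply \eqref{lim}.
\end{proof}

\subsection*{Unstable equivalence algebras}
Here $W^s=\bigcup_k\of^{-k}(\Omega)$. The set $\Omega$ is compact and
open in $W^s$, and it meets every orbit. By lemma \ref{lflow}, the
reduction of $G_u(p)$ to $\Omega$ is the transformation groupoid of $r$.
So $B=C(\Omega)\times_r\Z$ is a full corner of $C^*(G_u(p))$, and the
inclusion is an isomorphism on ordered $K$-theory. Put
$$
\Omega_k=\of^k(\Omega)=\{x\in\oX\mid x_k=v\}.
$$
These are clopen subsets of $\Omega$. In particular $\alpha(B)\subset B$.

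Cut each $r$-orbit just before its visits to $\Omega_k$, and call the
resulting finite strings $x,r(x),\dots,r^{m-1}(x)$ the {\it $k$-columns}.
Along a $k$-column, the $k$th coordinate starts at $v$ and runs once
through the points of $f^{-k}(v)$ on one edge $e_i$. We call $i$ the
{\it type} of the column. Every type occurs, and the lengths of the
$k$-columns are the row sums of $M^k$, which tend to infinity.

\begin{proposition}\label{pU}
The algebra $U$ is strongly Morita equivalent to $C(\Omega)\times_r\Z$.
There is an order isomorphism $K_0(U)\cong K_0(C^*(G_u(p)))\cong\Delta_M$
under which $\alpha_*=\delta_M^{-1}$. Also
$K_1(U)\cong K_1(C^*(G_u(p)))\cong\Z$, and $\alpha_*$ is the identity on
this group.
\end{proposition}
\begin{proof}
The first claim follows from theorem \ref{tps} and the remarks above, so
we may compute in $B$. Since $r$ is minimal, the Pimsner-Voiculescu
sequence (\cite{pv}) gives
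$$
K_0(B)=C(\Omega,\Z)/\{h\circ r-h\mid h\in C(\Omega,\Z)\},\qquad
K_1(B)=\Z[u]\cong\Z,
$$
where $u$ is the canonical unitary.

\noindent{\it The group $K_0$}.
A function $g\in C(\Omega,\Z)$ depends only on $x_k$ once $k$ is large.
For such $k$, let $\sigma_k(g)\in\Z^n$ have as its $i$th entry the sum
of $g$ over a $k$-column of type $i$. A $(k+1)$-column of type $i$ is a
string of $k$-columns whose types spell the word of $e_i$. So
$\sigma_{k+1}(g)=M\sigma_k(g)$, and $\sigma(g)=[\sigma_k(g),k]$ defines
a homomorphism to $\Delta_M$. For large $k$, each edge has an interior
point in $f^{-k}(v)$. Prescribing values at these points shows that
$\sigma$ is onto, and that every positive element is $\sigma(g)$ for
some $g\ge0$.

For large $k$, the sum of $h\circ r-h$ over a $k$-column telescopes to
$h(r^m(x))-h(x)$. This is $0$, since both points have $k$th coordinate
$v$. Conversely, if $\sigma_k(g)=0$, then the partial sums
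$h(r^j(x))=\sum_{l<j}g(r^l(x))$ along the $k$-columns define a continuous
$h$ with $g=h\circ r-h$. So $\sigma$ induces $K_0(B)\cong\Delta_M$.

The function $\alpha(g)$ equals $g\circ\of^{-1}$ on $\Omega_1$ and
vanishes elsewhere. The map $\of$ carries a $k$-column onto the part in
$\Omega_1$ of a $(k+1)$-column of the same type. Hence
$\sigma_{k+1}(\alpha(g))=\sigma_k(g)$, that is, $\alpha_*=\delta_M^{-1}$.

\noindent{\it The order}.
It remains to show that $\sigma(g)\ge0$ when $g$ represents the class of
a nonzero projection over $B$. Every invariant probability measure $\mu$
has full support, so it gives a faithful trace on $B$, and
$\int g\,d\mu>0$. Suppose that $g$ had negative sum over some $k$-column
for infinitely many $k$. The uniform measures on these columns would
then accumulate at an invariant probability measure with
$\int g\,d\mu\le0$. So $\sigma_k(g)\ge0$ for large $k$.

\noindent{\it The group $K_1$}.
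We have $\alpha_*[u]=[u']$ with $u'=\alpha(u)+1-1_{\Omega_1}$. Since
$\of$ preserves the direction of the flow, $u'$ implements the map $r'$
that is the first return map on $\Omega_1$ and the identity elsewhere.
Now $r'^{-1}\circ r$ permutes each $1$-column cyclically. So $u'^*u$ has
finite order, hence finite spectrum, and $[u']=[u]$.
\end{proof}

\section{Ruelle algebras of solenoids}
The two Ruelle algebras can now be treated together.

\begin{proposition}\label{pR}
For both $R=R_u$ and $R=R_s$,
$$
K_0(R)\cong\Z\oplus\{\Delta_M/\mathrm{Im}(Id-\delta_M)\}
\quad\text{and}\quad
K_1(R)\cong\Z\oplus\mathrm{Ker}(Id-\delta_M).
$$
\end{proposition}
\begin{proof}
Let $N=M$ for $R_u$ and $N=M^T$ for $R_s$. By propositions \ref{pS} and
\ref{pU}, $Id-\alpha_*$ vanishes on $K_1\cong\Z$, and on
$K_0\cong\Delta_N$ it has the same kernel and image as $Id-\delta_N$.
Theorem \ref{tps}(1) and the Pimsner-Voiculescu sequence give exact
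sequences
\begin{gather*}
0\to\Delta_N/\mathrm{Im}(Id-\delta_N)\to K_0(R)\to\Z\to0,\\
0\to\Z\to K_1(R)\to\mathrm{Ker}(Id-\delta_N)\to0 .
\end{gather*}
The matrix $N$ acts as the identity on the kernel and the cokernel of
$Id-N\colon\Z^n\to\Z^n$. Since direct limits are exact, these two groups
are also the kernel and the cokernel of $Id-\delta_N$. In particular the
kernel is free, and both sequences split. Finally, $Id-M$ and $Id-M^T$
have the same Smith form, so their kernels are isomorphic and so are
their cokernels.
\end{proof}

\begin{example}
For the words $a\mapsto aab$ and $b\mapsto abb$, every entry of $Id-M$
is $-1$. Its kernel and cokernel are both $\Z$, so all four $K$-groups
of the Ruelle algebras are $\Z^2$.
\end{example}

The theorem of Kirchberg and Phillips (\cite{ki}, \cite[4.2.4]{ph})
states that two separable, nuclear, simple, stable, purely infinite
$C^*$-algebras satisfying the Universal Coefficient Theorem are
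isomorphic if their $K_0$-groups and their $K_1$-groups are isomorphic.
With theorem \ref{tps}(2) and proposition \ref{pR}, it gives the last
assertion.

\begin{proposition}\label{piso}
The Ruelle algebras $R_u$ and $R_s$ of $(\oX,\of)$ are $*$-isomorphic.
\end{proposition}

\end{document}
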